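\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\ECM}{\mathsf{ECM}}
\newcommand{\Nori}{\mathrm{Nori}}
\newcommand{\good}{\mathrm{good}}
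\newcommand{\tors}{\mathrm{tors}}
\newcommand{\fmod}{\text{-}\mathrm{mod}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cell}{Cell}

\title[Tensor structures on Nori categories]{Tensor structures on Nori categories with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a criterion, free of flatness assumptions, for the universal abelian category of a lax tensor functor to inherit a tensor product. We also determine the targets for which it is always inherited. For projective modules over a commutative ring this happens exactly in weak dimension at most $2$. Nori motives nevertheless form a tensor category over every noetherian ring of coefficients.
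\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Nori's category of motives is an instance of a general construction. It attaches a universal abelian category to a representation $T$ of a quiver in the finitely generated modules over a noetherian ring $R$. If the quiver has a product and $T$ is multiplicative with projective values, the result was asserted to be a tensor category, see \cite[Proposition~8.1.5]{HMS}. Paranjape observed that the argument needs $R$ to have global dimension at most $2$, see \cite[Remark~1.17]{BVHP}.

A universal category $\Ah(M)$ exists for every additive functor $M:C\to\Ah$ into an abelian category, see \cite{BVCL} and \cite{BVP}. The main theorem of Barbieri-Viale, Huber and Prest \cite[Propositions~1.13, 1.14, Theorems~2.10, 2.20]{BVHP} gives it a universal tensor structure when $M$ is a tensor functor with values in a \emph{$\flat$-subcategory}. This is a full additive subcategory which consists of flat objects and is closed under kernels. Homological tensor functors are treated there by a separate argument. The later refinements \cite{BVK} and \cite{Te} concern exact tensor products.

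Over a noetherian ring of global dimension greater than $2$, no $\flat$-subcategory contains the unit object. As far as we know, it has remained open whether the theorem survives there. The example over $\Z/4$ in \cite[Example~1.12]{BVHP} does not decide this: the construction breaks down, but the universal category is $\Z/4\fmod$, which is a tensor category.

In this paper we construct the tensor product directly on $\Ah(M)$, without using the one on Freyd's category. The results are as follows.
\begin{enumerate}
\item We allow $M$ to be lax and to have non-flat values. Under a local injectivity condition, which we call separatedness, $\Ah(M)$ inherits a tensor structure \emph{if and only if} products of definable subobjects are definable. The structure is then universal (Theorem~\ref{thm:main}). This contains both constructions of \cite{BVHP}. It also gives an exact criterion for the functor $H^0$ of a triangulated realisation (Corollary~\ref{cor:H0}).
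\item With no hypothesis on $M$ at all there is a universal abelian tensor category $\Ah^\otimes(M)$ (Proposition~\ref{prop:free}). It can differ from $\Ah(M)$.
\item We find the weakest condition on the \emph{values} of $M$ under which the main theorem of \cite{BVHP} holds (Theorem~\ref{thm:sharp}). In particular, Nori's assertion is false over \emph{every} noetherian ring of global dimension greater than $2$, even for rigid categories (Theorem~\ref{thm:rings}).
\item Singular cohomology satisfies our criterion for all coefficients. Hence effective Nori motives with coefficients in any noetherian ring form a tensor category. It consists of the comodules over the base change of the integral motivic bialgebra (Theorem~\ref{thm:motives}).
\end{enumerate}
By (3), the last result cannot be formal. Its proof uses \'etale cohomology.

Separatedness cannot be dropped from (1), either for existence or for uniqueness (Examples~\ref{ex:none} and~\ref{ex:two}). We do not claim that it is necessary for an individual functor, and we have no explicit criterion for functors which are not separated.

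\subsection*{Notation}
Tensor categories are additive monoidal categories with biadditive product. They are called commutative if they are symmetric. The product of an abelian tensor category is always assumed right exact in each variable. An object is flat if tensoring with it on either side is exact.

A \emph{lax tensor functor} is an additive functor $M$ with natural morphisms $\kappa:M(A)\otimes M(B)\to M(A\otimes B)$ and an isomorphism $\unit\to M(\unit)$, compatible with the associativity and unit constraints. It is a \emph{tensor functor} if $\kappa$ is invertible. The source $C$ of our functors is essentially small.

Coefficient rings are commutative. We write $R\Mod$, $R\fmod$ and $R\proj$ for the categories of all, of finitely generated, and of finitely generated projective $R$-modules.

\section{Universal tensor factorisations}\label{sec:general}

Let $M:C\to\Ah$ be an additive functor into an abelian category. It extends to an exact functor on Freyd's category $\Ab(C)$, see \cite{Fr}, and $\Ah(M)$ is the Serre quotient by the kernel of this extension. We write the resulting factorisation of $M$ as
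\[ C\xrightarrow{[-]}\Ah(M)\xrightarrow{\ \omega\ }\Ah .\]
The functor $\omega$ is faithful and exact. Suppose that $M\cong\phi\circ N$, where $N:C\to\Bh$ is additive and $\phi:\Bh\to\Ah$ is a faithful exact functor between abelian categories. Then $N$ extends to an exact functor $\Phi:\Ah(M)\to\Bh$ with $\phi\circ\Phi\cong\omega$, uniquely up to unique isomorphism, see \cite[\S1]{BVP}.

\subsection*{Definable subobjects}
The following notion is that of a pp-definable subgroup in the model theory of modules, see \cite{Pr}.

\begin{defn}
A subobject of $M(A)$ is \emph{definable} if it equals $M(g)(\Ker M(f))$ for some morphisms $f:A'\to A''$ and $g:A'\to A$ of $C$.
\end{defn}

\begin{lemma}\label{lem:def}\leavevmode
\begin{enumerate}
\item Every object of $\Ah(M)$ is a quotient of $\Ker[f]$ for a morphism $f$ of $C$.
\item Every subobject of $[A]$ has the form $[g](\Ker[f])$. Thus $\omega$ identifies the subobjects of $[A]$ with the definable subobjects of $M(A)$.
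\item Let $G:\Ah\to\Ah$ be right exact and $\theta:G\circ M\to M$ a natural transformation. Then $\theta$ maps $G(J)$ into $J$ for every definable $J\subset M(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The category $\Ab(C)$ consists of the finitely presented functors on finitely presented $C$-modules. Each of them is a quotient of a representable one, that is, of the kernel of a morphism $f:A'\to A''$ of $C$, see \cite[Remark~1.2]{BVHP}. This gives (1).

A morphism $\Ker f\to A$ in $\Ab(C)$ is a morphism of $C$-modules $(A,-)\to\Coker(f,-)$. It lifts to $(A',-)$, so it is the restriction of some $g:A'\to A$. As subobjects lift along a Serre quotient, we get (2).

In (3) write $J=M(g)(K)$ with $K=\Ker M(f)$. By naturality $\theta$ maps $G(K)$ into $K$ and commutes with $M(g)$. The claim follows because $G(K)\to G(J)$ is an epimorphism.
\end{proof}

Let $\phi:\Bh\to\Ah$ be faithful and exact. A morphism $\phi X\to\phi Y$ is said to \emph{lift} if it comes from a morphism $X\to Y$, which is then unique. Exactness, invertibility, inclusions between subobjects and commutativity of diagrams in $\Bh$ can all be tested in $\Ah$.

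\begin{lemma}\label{lem:lift}\leavevmode
\begin{enumerate}
\item Let $e:P\to X$ be an epimorphism in $\Bh$ and $b:\phi X\to\phi Y$ a morphism. If $b\circ\phi(e)$ lifts, then so does $b$.
\item For $i=1,2$ let $e_i:P_i\to X_i$ be an epimorphism and $m_i:P_i\to Q$ a morphism in $\Bh$. Let $a:\phi P_1\to\phi P_2$ and $b:\phi X_1\to\phi X_2$ be isomorphisms with
\[ \phi(m_2)\circ a=\phi(m_1),\qquad \phi(e_2)\circ a=b\circ\phi(e_1).\]
If $\Ker\phi(m_1)\subset\Ker\phi(e_1)$, then $b$ lifts to an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the lift $P\to Y$ vanishes on $\Ker e$. In (2), the morphisms $m_1,m_2$ have the same image $I$, and each $e_i$ factors through an epimorphism $\bar e_i:I\to X_i$. We have $b\circ\phi(\bar e_1)=\phi(\bar e_2)$, so (1) applies.
\end{proof}

\subsection*{The criterion}
From now on $C$ is a tensor category, $\Ah$ is an abelian tensor category and $M$ is a lax tensor functor.

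\begin{defn}
A \emph{tensor factorisation} of $M$ consists of an abelian tensor category $\Bh$, a lax tensor functor $N:C\to\Bh$, a faithful exact tensor functor $\phi:\Bh\to\Ah$ and an isomorphism $\phi\circ N\cong M$ of lax tensor functors. A morphism to a second factorisation $(\Bh',N',\phi')$ is a tensor functor $\Phi:\Bh\to\Bh'$ with tensor isomorphisms $\Phi\circ N\cong N'$ and $\phi'\circ\Phi\cong\phi$ which respect the identifications with $M$. A tensor factorisation is \emph{universal} if it has a morphism to every tensor factorisation, unique up to unique isomorphism.

A \emph{compatible tensor structure} on $\Ah(M)$ is a structure of tensor factorisation on $(\Ah(M),[-],\omega)$. We call it a \emph{universal tensor structure} if this factorisation is universal.
\end{defn}

If $M$ is a tensor functor, then so is $N$. When $M$ is a symmetric functor between commutative tensor categories, one may also restrict to commutative factorisations. Our results hold for both variants.

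By faithfulness all coherence conditions are automatic. So a compatible tensor structure is universal as soon as, for every tensor factorisation, the identity of $\omega X\otimes\omega Y$ lifts to a morphism $\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$. Here $\Phi$ is the exact extension of $N$.

A \emph{chart} of $X\in\Ah(M)$ is a triple $(A,U,p)$ consisting of an object $A\in C$, a subobject $U\subset[A]$ and an epimorphism $p:U\to X$. Charts exist by Lemma~\ref{lem:def}. Let $u:X'\to X$ be a morphism and $(A',U',p')$ a chart of $X'$. A \emph{morphism of charts over $u$} is a morphism $g:A'\to A$ of $C$ such that $[g](U')\subset U$ and $p\circ[g]=u\circ p'$ on $U'$. For $u=\id$ we speak of a \emph{refinement}. For any $u$ and any two charts, the fibre product
\begin{equation}\label{eq:fibre}
U'\times_XU\subset[A'\oplus A]
\end{equation}
is a chart of $X'$ which refines $(A',U',p')$ and maps to $(A,U,p)$ over $u$.

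For subobjects $U_i\subset[A_i]$, the inclusions and $\kappa$ define a morphism
\[ \mu:\omega U_1\otimes\dots\otimes\omega U_n\to M(A_1\otimes\dots\otimes A_n).\]
A tuple of charts $(A_i,U_i,p_i)$ is \emph{adapted} if
\[ \Ker\mu\subset\Ker(\omega p_1\otimes\dots\otimes\omega p_n).\]
This holds, for instance, if $\mu$ is a monomorphism.

\begin{defn}\leavevmode
\begin{enumerate}
\item $M$ is \emph{separated} if every triple of objects of $\Ah(M)$ has an adapted triple of charts.
\item $M$ has \emph{definable products} if, for all definable $I\subset M(A)$ and $J\subset M(B)$, the image of $I\otimes J\to M(A\otimes B)$ is definable.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $M:C\to\Ah$ be a lax tensor functor into an abelian tensor category.
\begin{enumerate}
\item If $\Ah(M)$ has a compatible tensor structure, then $M$ has definable products.
\item If $M$ is separated and has definable products, then $\Ah(M)$ has a universal tensor structure. It is the only compatible one. It is commutative if $C$ and $\Ah$ are commutative and $M$ is symmetric.
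\end{enumerate}
\end{thm}
\begin{proof}
In (1), the morphism $\mu$ lifts to $U\otimes V\to[A]\otimes[B]\to[A\otimes B]$ for all $U\subset[A]$ and $V\subset[B]$. Its image is definable by Lemma~\ref{lem:def}.

We turn to (2). For $U\subset[A]$ and $V\subset[B]$ let $U\odot V\subset[A\otimes B]$ be the subobject corresponding to the image of $\mu$. It is functorial for morphisms of $C$ which respect the subobjects.

\emph{Objects.} Let $X,Y\in\Ah(M)$. Choose an adapted triple of charts for $(X,Y,[\unit])$, with first two members $(A,U,p)$ and $(B,V,q)$ and third member $W\to[\unit]$. Let $K$ be the kernel of $\mu:\omega U\otimes\omega V\to M(A\otimes B)$. Then $K\otimes\omega W$ maps to zero in $\omega X\otimes\omega Y\otimes\unit$. As $K\otimes\omega W\to K\otimes\unit$ is an epimorphism, the first two charts form an adapted pair. With $U_0=\Ker p$ and $V_0=\Ker q$ we put
\[ X\otimes Y=(U\odot V)/(U_0\odot V+U\odot V_0).\]
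By right exactness, the kernel of the epimorphism $\omega p\otimes\omega q$ is the sum of the images of $\omega U_0\otimes\omega V$ and $\omega U\otimes\omega V_0$. It contains $K$. Hence $\mu$ induces an isomorphism $\omega X\otimes\omega Y\cong\omega(X\otimes Y)$, which we treat as an identification.

If $(A',U',p')$ and $(B',V',q')$ refine the chosen charts, we obtain
\[ \pi:U'\odot V'\to U\odot V\to X\otimes Y\quad\text{with}\quad\omega(\pi)\circ\mu=\omega p'\otimes\omega q'.\]
In particular $\pi$ is an epimorphism.

\emph{Morphisms.} Let $u:X\to X_1$ and $v:Y\to Y_1$ be morphisms, and let $U_1,V_1$ be the charts chosen for $(X_1,Y_1)$. By \eqref{eq:fibre} there are refinements $U',V'$ as above which map to $U_1,V_1$ over $u,v$. The composite
\[ U'\odot V'\to U_1\odot V_1\to X_1\otimes Y_1\]
lifts $(\omega u\otimes\omega v)\circ\omega(\pi)$, as one sees after composing with the epimorphism $\omega U'\otimes\omega V'\to\omega(U'\odot V')$. By Lemma~\ref{lem:lift}(1), $\omega u\otimes\omega v$ lifts. Since $\omega$ is faithful and exact, this makes $\otimes$ a biadditive functor which is right exact in each variable.

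Now suppose that $X\subset[A_1]$ and $Y\subset[B_1]$. Repeat the argument with refinements which also refine the charts $(A_1,X,\id)$ and $(B_1,Y,\id)$, using $U'\odot V'\to X\odot Y$. It shows that $\mu$ lifts to a morphism
\begin{equation}\label{eq:m}
X\otimes Y\to[A_1\otimes B_1].
\end{equation}
In particular $\kappa$ lifts.

\emph{Constraints.} Let $(A_i,U_i,p_i)$ be an adapted triple of charts for $X_1,X_2,X_3$. From \eqref{eq:m} and the associativity constraint of $C$ we get morphisms
\[ (U_1\otimes U_2)\otimes U_3\longrightarrow[(A_1\otimes A_2)\otimes A_3]\longleftarrow U_1\otimes(U_2\otimes U_3).\]
Their images under $\omega$ correspond under the associativity constraint of $\Ah$, because $M$ is a lax tensor functor. The same holds for the two epimorphisms induced by the $p_i$. By Lemma~\ref{lem:lift}(2), the constraint lifts to an isomorphism $(X_1\otimes X_2)\otimes X_3\cong X_1\otimes(X_2\otimes X_3)$.

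For the left unit constraint we take any chart and apply the same lemma to $U\hookrightarrow[A]$ and $[\unit]\otimes U\to[\unit\otimes A]\cong[A]$. The right unit constraint is similar. In the commutative case we take an adapted pair and use $U\otimes V\to[A\otimes B]$ and $V\otimes U\to[B\otimes A]\cong[A\otimes B]$. All axioms hold because $\omega$ is faithful.

\emph{Universality.} Let $(\Bh,N,\phi)$ be a tensor factorisation, and take an adapted pair of charts for $X,Y$. In $\Bh$ we have two diagrams
\begin{gather*}
\Phi X\otimes\Phi Y\twoheadleftarrow\Phi U\otimes\Phi V\to N(A)\otimes N(B)\to N(A\otimes B),\\
\Phi(X\otimes Y)\twoheadleftarrow\Phi(U\otimes V)\to\Phi[A\otimes B]=N(A\otimes B).
\end{gather*}
In both, $\phi$ takes the morphism to the left to $\omega p\otimes\omega q$ and the composite to the right to $\mu$. By Lemma~\ref{lem:lift}(2), the identity of $\omega X\otimes\omega Y$ lifts to $\Phi X\otimes\Phi Y\cong\Phi(X\otimes Y)$. Uniqueness is the special case $\Bh=\Ah(M)$.
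\end{proof}

\begin{ex}\label{ex:none}
Definable products alone do not suffice. Let $\Ah$ be the category of finitely generated graded modules over $S=\Q[\epsilon]/(\epsilon^2)$, with $\epsilon$ in degree $1$. Let $M$ be the inclusion of the full tensor subcategory $C$ of finite sums of copies of $S$ and $S/\epsilon S$. Every module concentrated in degrees $0$ and $1$ embeds into an object of $C$. Hence every subobject of an object of $C$ is the kernel of a morphism of $C$, and so is definable.

The module $\epsilon S$ lies in the image of $\omega$. Its tensor square is non-zero in degree $2$, so it does not. Thus no tensor structure on $\Ah(M)$ makes $\omega$ a tensor functor.
\end{ex}

\subsection*{Sufficient conditions}
For morphisms $f:A\to A'$ and $g:B\to B'$ in a tensor category put
\[ f\boxtimes g=(f\otimes\id,\id\otimes g):A\otimes B\to(A'\otimes B)\oplus(A\otimes B').\]
Two morphisms $f,g$ of $\Ah$ form a \emph{K\"unneth pair} if the natural morphism
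\[ \nu:\Ker f\otimes\Ker g\to\Ker(f\boxtimes g)\]
is invertible. If $B$ and $B'$ are flat, then
\begin{equation}\label{eq:ker}
\Ker(f\boxtimes g)=\Ker\big(\Ker f\otimes B\to\Ker f\otimes B'\big).
\end{equation}
If $\Ker f$ is flat as well, then $(f,g)$ is therefore a K\"unneth pair.

\begin{prop}\label{prop:suff}
Let $M$ be a tensor functor satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $(M(f),M(g))$ is a K\"unneth pair for all morphisms $f,g$ of $C$.
\item[(b)] $M$ has flat values, and every $X\in\Ah(M)$ admits an epimorphism $Y\to X$ such that $\omega Y\to\omega X$ factors through a flat object of $\Ah$.
\end{enumerate}
Then $M$ is separated and has definable products. Hence $\Ah(M)$ has a universal tensor structure.
\end{prop}
\begin{proof}
Assume (a). For charts with $U_i=\Ker[f_i]$, the morphism $\mu$ is an isomorphism onto $\Ker M((f_1\boxtimes f_2)\boxtimes f_3)$. So $M$ is separated. The image of the product of two definable subobjects $M(g_i)(\Ker M(f_i))$ is $M(g_1\otimes g_2)(\Ker M(f_1\boxtimes f_2))$, which is definable.

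Assume (b). Given $X_1,X_2,X_3$, choose charts such that $\omega p_i$ factors through a flat object $F_i$. We omit $\omega$, $M$ and $\otimes$ from the notation. By flatness, the morphisms
\[ U_1A_2A_3\to A_1A_2A_3,\quad F_1U_2A_3\to F_1A_2A_3,\quad F_1F_2U_3\to F_1F_2A_3\]
are monomorphisms. Using them in turn, we see that $\Ker\mu\subset U_1U_2U_3$ maps to zero in $U_1A_2A_3$, in $F_1U_2A_3$ and in $F_1F_2U_3$. Hence it maps to zero in $X_1X_2X_3$, and $M$ is separated.

Let $U\subset[A]$ and $V\subset[B]$. Images of definable subobjects under morphisms of $C$ are definable. To show that $\im\mu$ is definable, we may therefore assume that $V=\Ker[h]$ with $h:B\to B'$. Take $Y\to U$ as in (b), with flat object $F$. Apply \eqref{eq:fibre} to a chart of $Y$ and the chart $(A,U,\id)$, and then apply Lemma~\ref{lem:def}(2) to the fibre product. This yields $f:A'\to A''$ and $g:A'\to A$ such that $M(g)$ maps $K=\Ker M(f)$ onto $\omega U$, and $K\to\omega U$ factors through $F$.

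By \eqref{eq:ker}, the object $Z=\Ker M(f\boxtimes h)$ is the kernel of $K\otimes M(h)$. Its image in $F\otimes M(B)$ lies in $\Ker(F\otimes M(h))=F\otimes\omega V$. Hence $M(g\otimes\id)(Z)\subset\im\mu$. Conversely, $K\otimes\omega V$ maps into $Z$ and onto $\omega U\otimes\omega V$. So $\im\mu=M(g\otimes\id)(Z)$, which is definable.
\end{proof}

\begin{rem}
A tensor functor with values in a $\flat$-subcategory satisfies both conditions. Condition (a) is what the proof of \cite[Proposition~1.10]{BVHP} extracts from that hypothesis. Condition (b) is not within reach of that proof. It holds for the inclusion of $\Z/4\proj$ into $\Z/4\fmod$, although the exact extension to $\Ab(C)$ is then not a tensor functor, see \cite[Example~1.12]{BVHP}.

Covering kernels, instead of asking them to be flat, is also the idea behind the use of flat functors in Tannaka duality, see \cite{Sch}. There the covers are taken in $C$ itself.
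\end{rem}

\subsection*{The general case}
If we do not insist on the category $\Ah(M)$, the universal problem always has a solution. The proof is the familiar construction of a term model.

\begin{prop}\label{prop:free}
Every lax tensor functor $M:C\to\Ah$ has a universal tensor factorisation $\Ah^\otimes(M)$. The category $\Ah(M)$ has a universal tensor structure if and only if the canonical functor $\Ah(M)\to\Ah^\otimes(M)$ is an equivalence.
\end{prop}
\begin{proof}
We construct sets of terms $S_0\subset S_1\subset\cdots$. Each term $t$ has a value $|t|\in\Ah$ and, in every tensor factorisation $(\Bh,N,\phi)$, an interpretation $t_\Bh\in\Bh$ with an isomorphism $\phi(t_\Bh)\cong|t|$. A morphism $|s|\to|t|$ is \emph{admissible} if it lifts to $s_\Bh\to t_\Bh$ in every tensor factorisation.

We may assume that $C$ is small. Let $S_0$ be the set of objects $A$ of $C$, with value $M(A)$ and interpretation $N(A)$. We obtain $S_{n+1}$ from $S_n$ by adjoining symbols $s\oplus t$, $s\otimes t$, $\Ker f$ and $\Coker f$, for all $s,t\in S_n$ and all admissible $f:|s|\to|t|$. Values and interpretations are given by the corresponding operations in $\Ah$ and $\Bh$.

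Let $\Ah^\otimes(M)$ be the category of all terms and admissible morphisms. Each $\phi$ is a faithful exact tensor functor, so the following are admissible:
\begin{itemize}
\item the structure morphisms of sums, kernels and cokernels, and the morphisms which their universal properties produce from admissible ones;
\item differences, composites and tensor products of admissible morphisms, and inverses of those which are invertible in $\Ah$;
\item the constraints, the morphisms $\kappa$, and $M(g)$ for $g$ in $C$.
\end{itemize}
Hence $\Ah^\otimes(M)$ is an abelian tensor category, and $t\mapsto|t|$ makes it a tensor factorisation. The assignment $t\mapsto t_\Bh$ is a morphism to $\Bh$. If $\Psi$ is another one, induction on $n$ shows that the identity of $|t|$ lifts to $\Psi(t)\cong t_\Bh$. This proves universality. The last assertion follows from the uniqueness of universal objects.
\end{proof}

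\subsection*{Necessary conditions}
We now determine which restrictions on the values of $M$ suffice.

\begin{thm}\label{thm:sharp}
Let $\Ah$ be a commutative abelian tensor category. Let $\Ph$ be a full additive subcategory which contains $\unit$ and is closed under $\otimes$. The following are equivalent.
\begin{enumerate}
\item Any two morphisms of $\Ph$ form a K\"unneth pair.
\item For every symmetric tensor functor $M:C\to\Ah$ with values in $\Ph$, the category $\Ah(M)$ has a universal tensor structure.
\end{enumerate}
If all these categories merely have a compatible tensor structure, then $\nu$ is an epimorphism for any two morphisms of $\Ph$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:suff} shows that (1) implies (2). For the other assertions fix $f_i:A_i\to B_i$ in $\Ph$, $i=1,2$. Put $K_i=\Ker f_i$ and $Z=\Ker(f_1\boxtimes f_2)$, and consider $\nu:K_1\otimes K_2\to Z$.

Let $C$ be the free commutative tensor category on two morphisms $\epsilon_i:v_i\to w_i$. Its objects are finite sums of words in $v_1,w_1,v_2,w_2$. The morphisms between two words form the free abelian group on those bijections of positions which take each letter to the same letter, or $v_i$ to $w_i$. Define $M$ by
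\[ M(v_i)=V_i=\unit\oplus A_i,\qquad M(w_i)=B_i,\qquad M(\epsilon_i)=(0,f_i).\]
For $U_i=\Ker[\epsilon_i]$ we have $\omega U_i=\unit\oplus K_i$.

\emph{Surjectivity.} We define $\theta:Z\otimes M(-)\to M(-)$. On the word $v_1v_2$ it is
\[ Z\otimes V_1\otimes V_2\to Z\otimes\unit\otimes\unit=Z\subset A_1\otimes A_2\subset V_1\otimes V_2.\]
On $v_2v_1$ it is obtained from this by the symmetry. On all other words it is zero. No other word has a non-zero morphism to $v_1v_2$ or $v_2v_1$, and every morphism from these two to another word kills $Z$. Hence $\theta$ is natural.

Suppose that $\Ah(M)$ has a compatible tensor structure. Then the image
\[ J=\unit\oplus K_1\oplus K_2\oplus\im\nu\]
of $\omega U_1\otimes\omega U_2$ in $V_1\otimes V_2$ is definable. By Lemma~\ref{lem:def}(3), $\theta$ maps $Z\otimes J$ into $J$. Looking at the summand $\unit$ of $J$, we find $Z\subset J$. So $\im\nu=Z$.

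\emph{Injectivity.} Put $K_{00}=\unit$, $K_{10}=K_1$, $K_{01}=K_2$ and $K_{11}=K_1\otimes K_2$. An object of $\Bh$ is a family $(X_d)_{d\in\mathbb{N}^2}$ of objects of $\Ah$, almost all zero, with morphisms $a_d:K_d\otimes X_d\to X_d$ for $d\in\{0,1\}^2$. The only condition is that $a_{00}$ be the unit constraint. Morphisms preserve the degree and commute with the $a_d$. As $\otimes$ is right exact, $\Bh$ is abelian, and $X\mapsto\bigoplus X_d$ is a faithful exact functor to $\Ah$.

We give $\Bh$ the graded tensor product, without signs. For $d+e\in\{0,1\}^2$ the object $K_{d+e}\cong K_d\otimes K_e$ acts on $X_d\otimes Y_e$ by $a_d\otimes a_e$. The constraints of $\Ah$ respect these actions. So $\Bh$ is a commutative tensor category and $\Bh\to\Ah$ is a tensor functor.

Place $V_1,B_1$ in degree $(1,0)$ and $V_2,B_2$ in degree $(0,1)$. Let $K_i$ act by zero on $B_i$, and on $V_i$ by
\[ K_i\otimes V_i\to K_i\otimes\unit=K_i\subset A_i\subset V_i.\]
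Then $(0,f_i)$ is a morphism of $\Bh$. This defines $N:C\to\Bh$ and a tensor factorisation of $M$.

The subobject $\Ker\nu\subset K_{11}$ acts by zero on every $N(A)$. Indeed, on $N(v_1v_2)$ and $N(v_2v_1)$ the action factors through $\nu\otimes\id$, and on the other words of degree $(1,1)$ it vanishes. This property passes to subobjects and, by right exactness, to quotients. So it holds for all objects $\Phi(X)$. Under assumption (2) it therefore holds for
\[ \Phi(U_1\otimes U_2)\cong\Phi U_1\otimes\Phi U_2=(\unit\oplus K_1)\otimes(\unit\oplus K_2).\]
Here the action on the summand $\unit\otimes\unit$ is the inclusion of the summand $K_1\otimes K_2$. Hence $\Ker\nu=0$.
\end{proof}

\begin{cor}
Assume in addition that every object of $\Ah$ is a quotient of an object of $\Ph$. Then the following are equivalent.
\begin{enumerate}
\item $\Ah(M)$ has a compatible tensor structure for every symmetric tensor functor $M$ with values in $\Ph$.
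\item $\Ph$ is contained in a $\flat$-subcategory.
\end{enumerate}
For $\Ph=\Ah$ they hold if and only if the tensor product of $\Ah$ is exact.
\end{cor}
\begin{proof}
We know that (2) implies (1). Assume (1), so that $\nu$ is an epimorphism for any two morphisms of $\Ph$.

We first note that an object $X$ is flat if $\Ker f\otimes X\to\Ker(f\otimes X)$ is an epimorphism for all $f$ in $\Ph$. Indeed, every subobject $I$ of an object $B\in\Ph$ is the image of such an $f$, so $I\otimes X\to B\otimes X$ is a monomorphism. Every monomorphism of $\Ah$ has the form $I/I_0\to B/I_0$, and right exactness gives the claim.

Apply this to $\nu$ for the pairs $(f,X\to0)$ with $X\in\Ph$. It shows that the objects of $\Ph$ are flat. By the mirror image of \eqref{eq:ker}, we now have $\Ker(f\boxtimes g)=\Ker(f\otimes\Ker g)$ for $f$ in $\Ph$ and arbitrary $g$. Hence kernels of morphisms of $\Ph$ are flat. Finally, let $g$ be any morphism between flat objects. For $f$ in $\Ph$ the object $\Ker f$ is flat, so $(f,g)$ is a K\"unneth pair. Thus $\Ker g$ is flat, and the flat objects form a $\flat$-subcategory.
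\end{proof}

\section{Tensor representations over a ring}\label{sec:rings}

Let $D$ be a graded $\otimes$-quiver and $T:D\to\Ah$ a graded $\otimes$-representation, as defined in \cite[Definitions~2.13 and~2.17]{BVHP}. The ungraded case is that of the trivial grading. By \cite[Proposition~2.18]{BVHP}, $T$ extends to a symmetric tensor functor on the additive category generated by $D$ modulo its relations. If $\Ah$ is an $R$-linear tensor category, we extend scalars to $R$ in the source and call the resulting functor $M_T$.

By faithfulness, the relations hold for every lift of $T$ along a faithful exact functor. So $\Ah_R(T):=\Ah(M_T)$ is the universal $R$-linear abelian category of the representation $T$, and Section~\ref{sec:general} applies to it.

For $R$ noetherian and $\Ah=R\fmod$ we have Nori's description
\begin{equation}\label{eq:nori}
\Ah_R(T)=\varinjlim_F\,E_F\fmod,\qquad E_F=\End(T|_F).
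\end{equation}
Here $F$ runs through the full subquivers with finitely many vertices, see \cite[Chapter~7]{HMS}. The same description holds for $\Ah(M)$ if $M:C\to R\fmod$ is $R$-linear, with $C$ viewed as a quiver.

\begin{thm}\label{thm:quiver}
Let $R$ be any noetherian ring and $T:D\to R\proj$ a graded $\otimes$-representation. Assume that for every $F$ there is $F'\supset F$ such that $E_{F'}\to E_F$ factors, as an $R$-linear map, through an object of $R\proj$. Then $\Ah_R(T)$ has a universal tensor structure, and it is commutative.
\end{thm}
\begin{proof}
An object $X$ is a quotient of some $E_F^n$, and we may take the $n$ generators to generate $X$ over $R$. Then $E_{F'}^n\to E_F^n\to X$ is an epimorphism in $\Ah_R(T)$ whose underlying map factors through a projective module. Apply Proposition~\ref{prop:suff}(b) and Theorem~\ref{thm:main}.
\end{proof}

In global dimension at most $2$ each $E_F$ is projective, and we recover the case of \cite{BVHP}. See also \cite{HMS} and \cite{Br} for Dedekind rings. Over every other ring some assumption on the representation is needed.

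\begin{thm}\label{thm:rings}
For a commutative ring $R$ the following are equivalent.
\begin{enumerate}
\item $R$ has weak global dimension at most $2$.
\item For every tensor functor $M:C\to R\Mod$ with flat values, $\Ah(M)$ has a universal tensor structure.
\item For every rigid commutative $R$-linear tensor category $C$ and every $R$-linear symmetric tensor functor $M:C\to R\proj\subset R\Mod$, the category $\Ah(M)$ has a compatible tensor structure.
\end{enumerate}
\end{thm}
\begin{proof}
Under (1) the flat modules form a $\flat$-subcategory, so (2) holds. Clearly (2) implies (3).

Assume that (1) fails. Then there are finitely presented modules $Q_1,Q_2$ with $\Tor_3^R(Q_1,Q_2)\neq0$. Write $Q_i$ as the cokernel of a map $f_i:A_i\to B_i$ between free modules of finite rank. Put $K_i=\Ker f_i$ and $Z=\Ker(f_1\boxtimes f_2)$. By \eqref{eq:ker} and dimension shifting,
\[ Z/\im\nu=\Tor_1^R(K_1,Q_2)=\Tor_3^R(Q_1,Q_2).\]
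Choose $z\in Z$ outside $\im\nu$.

Let $N_i$ be the cokernel of the transpose of $f_i$. The group scheme $G_i=\Spec\Sym(N_i)$ represents the functor $S\mapsto\Ker(f_i\otimes S)$ on $R$-algebras. Let $u_i\in A_i\otimes N_i$ be its universal point. Let $C$ be the category of representations of $G=G_1\times G_2$ on objects of $R\proj$, and $M$ the forgetful functor. They are as in (3).

We have $Z=\Hom(N_1\otimes N_2,R)$. So $z$ defines a linear form on $\mathcal{O}(G)=\Sym(N_1)\otimes\Sym(N_2)$ which vanishes outside bidegree $(1,1)$. Composing the coactions with this form gives a natural endomorphism $\theta$ of $M$.

Let $G$ act trivially on $A_i$ and $B_i$, and on $V_i=Re_i\oplus A_i$ by $(g_1,g_2)e_i=e_i+g_i$. Then $(0,f_i):V_i\to B_i$ is equivariant, so $Re_i\oplus K_i$ is definable. Let $J\subset V_1\otimes V_2$ be the image of the product of these two submodules. It contains $e_1\otimes e_2$ and meets $A_1\otimes A_2$ in $\im\nu$. The coaction takes $e_1\otimes e_2$ to $(e_1+u_1)\otimes(e_2+u_2)$, whose component of bidegree $(1,1)$ is $u_1\otimes u_2$. Therefore
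\[ \theta(e_1\otimes e_2)=z\notin J.\]
By Lemma~\ref{lem:def}(3), $J$ is not definable. By Theorem~\ref{thm:main}(1), condition (3) fails.
\end{proof}

\begin{rem}\label{rem:false}\leavevmode
\begin{enumerate}
\item A commutative tensor category is a $\otimes$-quiver, and for noetherian rings the weak and the global dimension agree. Hence the assertion that every multiplicative representation in $R\proj$ induces a compatible tensor structure on Nori's category holds \emph{exactly} when $R$ has global dimension at most $2$. It fails for $\Z[x,y]$ and for every noetherian ring which is not regular.
\item The existence of a tensor structure is not stable under change of coefficients. In the proof of Theorem~\ref{thm:sharp} take $f_1=f_2=2:\Z\to\Z$. The functor $M$ has values in $\Z\proj$. Modulo $4$ we get $Z=2\Z/4\Z$ and $\nu=0$, so the reduction of $M$ does not have definable products.
\end{enumerate}
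\end{rem}

\begin{ex}\label{ex:two}
A compatible tensor structure need not be unique. Let $R=\Z/4$. Let $C$ be the category of pairs $(V,n)$ with $V\in R\proj$ and $n$ an endomorphism of $V/2V$ of square zero. Morphisms are the linear maps whose reduction commutes with $n$. The tensor product is given by $n\otimes1+1\otimes n$. Let $M$ be the forgetful functor. It has the natural endomorphism $t=2n$.

Every object is a sum of copies of $\unit$ and of $P=Re_1\oplus Re_2$ with $ne_1=e_2$. Let $\theta$ be an endomorphism of $M$ which vanishes on $\unit$. The morphisms $e_2,2e_1:\unit\to P$ and $e_1^*:P\to\unit$ show that $\theta e_2=0$ and $\theta e_1\in2Re_2$. So $\theta$ is $0$ or $t$. By \eqref{eq:nori} we obtain $\Ah(M)=E\fmod$ with $E=R[t]/(2t,t^2)$.

For $\lambda\in\{0,1\}$ the formula
\[ \Delta(t)=t\otimes1+1\otimes t+\lambda\,t\otimes t\]
makes $E$ a cocommutative bialgebra. Both tensor structures are compatible, because $t\otimes t$ acts by zero on products of objects of $C$. They give different actions on $E\otimes E$. In particular neither is universal.
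\end{ex}

\section{Homological functors}\label{sec:homological}

For homological functors the criterion can be read off from $\kappa$.

\begin{prop}\label{prop:hom}
Let $\Th$ be a tensor triangulated category and $M:\Th\to\Ah$ a homological lax tensor functor. Assume that all the morphisms
\[ M(A_1)\otimes M(A_2)\otimes M(A_3)\to M(A_1\otimes A_2\otimes A_3)\]
are monomorphisms. Then $\Ah(M)$ has a compatible tensor structure if and only if, for all $A,B$, there is $g:Z\to A\otimes B$ with $\im M(g)=\im\kappa_{A,B}$. The structure is then universal.
\end{prop}
\begin{proof}
Completing $f$ to a triangle, we can write $\Ker M(f)$ as $\im M(g)$. So the definable subobjects are those of the form $\im M(g)$. In particular every object of $\Ah(M)$ has a chart with $U=[A]$. Triples of such charts are adapted by assumption, so $M$ is separated. The image of $\im M(g)\otimes\im M(g')$ is $M(g\otimes g')(\im\kappa)$. Hence $M$ has definable products if and only if every $\im\kappa$ is definable. Apply Theorem~\ref{thm:main}.
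\end{proof}

For invertible $\kappa$ this gives the tensor structure of \cite[Proposition~3.4]{BVHP}.

\subsection*{The functor $H^0$}
Let $\Ah$ have an exact tensor product, and let $\rho:\Th\to D^b(\Ah)$ be a tensor triangulated functor. Put $H^i_\rho=H^i\circ\rho$. The K\"unneth formula
\[ H^0_\rho(X\otimes Y)=\bigoplus_i H^i_\rho(X)\otimes H^{-i}_\rho(Y)\]
makes $H^0_\rho$ a lax tensor functor. In \cite[Corollary~3.9]{BVHP} a tensor structure on $\Ah(H^0_\rho)$ is deduced from a lift of $\rho$ to the derived category of an auxiliary abelian category. The exact condition involves no such lift.

\begin{cor}\label{cor:H0}
The category $\Ah(H^0_\rho)$ has a compatible tensor structure if and only if, for all $X,Y$, the summand $H^0_\rho(X)\otimes H^0_\rho(Y)$ is the image of $H^0_\rho(g)$ for some $g:Z\to X\otimes Y$. The structure is then universal.

The condition holds if every $X$ receives a morphism $g_X$ such that $H^0_\rho(g_X)$ is an epimorphism and $H^i_\rho(g_X)=0$ for $i<0$.
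\end{cor}
\begin{proof}
Proposition~\ref{prop:hom} applies by the K\"unneth formula. For the last claim take $g=g_X\otimes g_Y$.
\end{proof}

\section{Nori motives with coefficients}\label{sec:motives}

Let $k\subset\C$ be a field, $\bar k$ its algebraic closure in $\C$, and $\Gamma=\Gal(\bar k/k)$. The vertices of Nori's quiver $D^\Nori$ are the triples $(X,Y,n)$ of a $k$-variety, a closed subvariety and an integer. Its edges stand for pull-back along morphisms of pairs and for the boundary maps of triples. For a noetherian ring $R$, singular cohomology $H^n(X(\C),Y(\C);R)$ is a representation $H_R$ in $R\fmod$. The category of effective Nori motives with coefficients in $R$ is
\[ \ECM(k,R)=\Ah_R(H_R).\]

A vertex $(X,Y,n)$ is \emph{good} if the integral cohomology of $(X,Y)$ is free and concentrated in degree $n$. The good vertices span a graded $\otimes$-quiver $D^\good$, and $T=H_\Z|_{D^\good}$ is a graded $\otimes$-representation, see \cite[Lemma~4.3]{BVHP} and \cite[\S9.3]{HMS}. (The product of a boundary edge with an identity involves the inverse of an excision isomorphism. Adjoining such composites as edges changes neither the universal categories nor the endomorphisms of the representations.) The restriction of $H_R$ to $D^\good$ is $T\otimes R$.

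We use two consequences of the Basic Lemma. Neither involves tensor products.

\begin{thm}[Nori]\label{thm:basic}\leavevmode
\begin{enumerate}
\item Let $V$ be an affine variety, and let closed subsets $Z_i\subset V$ with $\dim Z_i\le i$ be given. There is a finite exhaustive filtration $\emptyset=V^{(-1)}\subset V^{(0)}\subset\cdots$ by closed subvarieties such that $Z_i\subset V^{(i)}$, $\dim V^{(i)}\le i$, and $(V^{(i)},V^{(i-1)},i)$ is good.
\item For every noetherian $R$ the functor $\Ah_R(T\otimes R)\to\ECM(k,R)$ is an equivalence. Every object is a subquotient of a finite sum of motives of good vertices with $X$ affine.
\end{enumerate}
\end{thm}
See \cite[\S9.2, in particular Theorem~9.2.22]{HMS}, and \cite[\S2.2]{CG} for general coefficients. By (2), endomorphisms of $H_R$, of $T\otimes R$ and of the forgetful functor on $\ECM(k,R)$ are the same thing. They are determined by their values on affine pairs.

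\subsection*{Finite coefficients}
By the comparison with \'etale cohomology, $\Gamma$ acts continuously on $H_{\Z/m}$, compatibly with change of $m$. Nori showed that the torsion objects among integral motives are Galois modules, see \cite{Fa} and \cite[Theorem~2.1.2]{RT}. We need the following variant for the quiver with finite coefficients.

\begin{lemma}\label{lem:galois}
Let $p$ be a prime. Every endomorphism $e$ of $H_{\F_p}$ is induced by an element of $\F_p[[\Gamma]]$.
\end{lemma}
\begin{proof}
We omit the coefficients. Let $k'/k$ be a finite Galois extension. Then $H^0(\Spec k')$ is the regular representation, and $e$ commutes with the automorphisms of $\Spec k'$. So $e$ acts through a unique element of $\F_p[\Gal(k'/k)]$. These elements are compatible. After subtracting their limit we may assume that $e$ vanishes on all $H^0(\Spec k')$. We claim that $e=0$.

For every $X$, restriction to finitely many $k'$-points is injective on $H^0(X)$ if $k'$ is large. Hence $e$ vanishes on $H^0(X)$.

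Let $X$ be affine and $x\in H^n(X)$. By Artin's theorem, \'etale and \v{C}ech cohomology of $X_{\bar k}$ agree, see \cite[Theorem~III.2.17]{Mi}. So $x$ is represented by a \v{C}ech cocycle on an affine \'etale cover of finite type. Replacing the cover by the fibre product of its Galois conjugates, we may assume that it comes from a cover $U\to X$ over $k$. Let $U_j$ be the $(j+1)$-fold fibre product of $U$ over $X$. The cocycle is an element $c\in H^0(U_n)$.

Write $S(V)$ for the singular cochain complex of $V(\C)$. As $U(\C)\to X(\C)$ is a surjective local homeomorphism, $S(X)\to\Tot S(U_\bullet)$ is a quasi-isomorphism. Let $Q$ be the total complex of $S(U_0)\to\dots\to S(U_n)$. The augmentation and the inclusion of the last column give maps
\[ H^n(X)\xrightarrow{\ \alpha\ }H^n(Q)\xleftarrow{\ \beta\ }H^0(U_n),\qquad\alpha(x)=\pm\beta(c).\]
The kernel of $\Tot S(U_\bullet)\to Q$ lies in degrees greater than $n$, so $\alpha$ is injective.

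We now let $e$ act on $H^n(Q)$. Choose filtrations as in Theorem~\ref{thm:basic}(1) on $U_n,U_{n-1},\dots,U_0,X$, in this order, such that the face maps and the augmentation respect them. For each of these varieties $V$, let $\Cell(V)$ be the complex with terms $H^i(V^{(i)},V^{(i-1)})$. Let $S'(V)\subset S(V)$ consist in degree $i$ of the cochains $s$ such that $s$ vanishes on $V^{(i-1)}$ and $ds$ vanishes on $V^{(i)}$. This is Deligne's d\'ecalage \cite[1.3.3]{De}. Inclusion and restriction give morphisms
\[ S(V)\leftarrow S'(V)\to\Cell(V),\]
which are natural for filtered maps. The group $H^i(S'(V))$ is the image of $H^i(V,V^{(i-1)})\to H^i(V,V^{(i-2)})$. So both morphisms are quasi-isomorphisms, by the usual computation of cellular cohomology. The resulting isomorphism $H^i(\Cell(V))\cong H^i(V)$ is induced by the surjections from $H^i(V,V^{(i-1)})$ onto both sides.

These surjections, the differentials of $\Cell(V)$ and the face maps all come from edges of $D^\Nori$. Replacing $S$ by $\Cell$, we therefore obtain an action of $e$ on $H^n(Q)$ which commutes with $\alpha$ and $\beta$. Then $\alpha(ex)=\pm\beta(ec)=0$, and so $ex=0$.

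Finally let $(X,Y)$ be an affine pair. Let $X'$ be the affine variety obtained by gluing two copies of $X$ along $Y$. By excision $H^n(X',X)\cong H^n(X,Y)$. As $X$ is a retract of $X'$, the map $H^n(X',X)\to H^n(X')$ is injective. Hence $e$ vanishes on all affine pairs, and $e=0$.
\end{proof}

\subsection*{Arbitrary coefficients}
For a full subquiver $F\subset D^\good$ with finitely many vertices, let $L_F$ be the quotient of $\bigoplus_{v\in F}T(v)^\vee\otimes T(v)$ by the relations
\[ (\lambda\circ T(\gamma))\otimes x=\lambda\otimes T(\gamma)(x)\]
for all edges $\gamma:v\to w$ of $F$, all $x\in T(v)$ and all $\lambda\in T(w)^\vee$. It is a finitely generated abelian group. For every ring $R$ we have
\[ E_F(R):=\End\big((T\otimes R)|_F\big)=\Hom_\Z(L_F,R).\]
Put $L=\varinjlim L_F$. Then $\Hom_\Z(L,R)=\End(T\otimes R)$.

\begin{prop}\label{prop:div}
The torsion subgroup of $L$ is divisible.
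\end{prop}
\begin{proof}
A homomorphism $L\to\F_p$ is an endomorphism of $T\otimes\F_p$. By Theorem~\ref{thm:basic}(2) and Lemma~\ref{lem:galois}, it comes from an element of $\F_p[[\Gamma]]$. This element lifts to $\Z_p[[\Gamma]]$, which acts on $T\otimes\Z_p=\varprojlim T\otimes\Z/p^j$. Hence the homomorphism lifts to $L\to\Z_p$, and so it vanishes on $L_\tors$. It follows that $L_\tors\subset pL$, and therefore $L_\tors=pL_\tors$, for every prime $p$.
\end{proof}

Let $\Hh=\varinjlim E_F(\Z)^\vee$ be Nori's effective motivic bialgebra. It is flat over $\Z$. The tensor category $\ECM(k,\Z)$ consists of the $\Hh$-comodules which are finitely generated over $\Z$, see \cite{HMS} or \cite[\S2.2]{CG}.

\begin{thm}\label{thm:motives}
For every noetherian ring $R$, the category $\ECM(k,R)$ has a unique tensor structure compatible with singular cohomology and with the K\"unneth isomorphisms of good pairs. It is commutative and universal. As a tensor category, $\ECM(k,R)$ is equivalent to the category of those comodules over $\Hh\otimes R$ which are finitely generated over $R$.
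\end{thm}
\begin{proof}
The $\Z$-torsion of $R$ is a finitely generated ideal, so it is killed by an integer $m\geq1$. Fix $F$. The group $(L_F)_\tors$ is finite. By Proposition~\ref{prop:div} there is $F'\supset F$ such that its image in $L_{F'}$ lies in $m(L_{F'})_\tors$. Every homomorphism $L_{F'}\to R$ vanishes on this image. Thus $E_{F'}(R)\to E_F(R)$ takes values in the subalgebra
\[ \Hom_\Z\big(L_F/(L_F)_\tors,R\big)=E_F(\Z)\otimes R,\]
which is a free $R$-module of finite rank. Theorems~\ref{thm:quiver} and~\ref{thm:basic}(2) give the tensor structure and its properties.

The same factorisation shows that the inverse systems of algebras $E_F(R)$ and $E_F(\Z)\otimes R$ are isomorphic as pro-objects. By \eqref{eq:nori}, $\ECM(k,R)$ is therefore the colimit of the categories of finitely generated comodules over $E_F(\Z)^\vee\otimes R$. Finitely generated $R$-modules are finitely presented, so this colimit is the stated category of comodules over $\Hh\otimes R$. The latter is a tensor factorisation of $M_{T\otimes R}$, by base change from $\Z$. By universality the equivalence is a tensor functor.
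\end{proof}

\begin{rem}
In \cite{BVHP} the tensor structure on motives is obtained for fields and Dedekind rings, and the method extends to global dimension $2$. For all noetherian rings it has been stated before, for instance in \cite[\S2.2]{CG}, as a consequence of the general assertion refuted in Theorem~\ref{thm:rings}. Theorem~\ref{thm:motives} justifies that statement. Ruimy and Tubach \cite{RT} define derived categories of Nori motives with arbitrary coefficients by extending scalars from $\Z$. The theorem shows that, for the abelian categories of effective motives over a field, extension of scalars agrees with Nori's universal construction. By Remark~\ref{rem:false}(2), this can fail for other representations.
\end{rem}

\begin{thebibliography}{BVHP}
\bibitem[BVCL]{BVCL} L.~Barbieri-Viale, O.~Caramello, L.~Lafforgue, \emph{Syntactic categories for Nori motives}, Selecta Math. 24 (2018).
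\bibitem[BVHP]{BVHP} L.~Barbieri-Viale, A.~Huber, M.~Prest, \emph{Tensor structure for Nori motives}, Pacific J. Math. 306 (2020), arXiv:1803.00809.
\bibitem[BVK]{BVK} L.~Barbieri-Viale, B.~Kahn, \emph{A universal rigid abelian tensor category}, arXiv:2111.11217.
\bibitem[BVP]{BVP} L.~Barbieri-Viale, M.~Prest, \emph{Definable categories and $\mathbb{T}$-motives}, Rend. Semin. Mat. Univ. Padova 139 (2018).
\bibitem[Br]{Br} A.~Brugui\`eres, \emph{On a tannakian theorem due to Nori}, preprint, 2004.
\bibitem[CG]{CG} U.~Choudhury, M.~Gallauer Alves de Souza, \emph{An isomorphism of motivic Galois groups}, Adv. Math. 313 (2017), arXiv:1410.6104.
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[Fa]{Fa} N.~Fakhruddin, \emph{Notes of Nori's lectures on mixed motives}, TIFR, Mumbai, 2000.
\bibitem[Fr]{Fr} P.~Freyd, \emph{Representations in abelian categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.
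\bibitem[HMS]{HMS} A.~Huber, S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.
\bibitem[Mi]{Mi} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.
\bibitem[Pr]{Pr} M.~Prest, \emph{Definable additive categories: purity and model theory}, Mem. Amer. Math. Soc. 210 (2011).
\bibitem[RT]{RT} R.~Ruimy, S.~Tubach, \emph{Nori motives (and mixed Hodge modules) with integral coefficients}, arXiv:2407.01462.
\bibitem[Sch]{Sch} D.~Sch\"appi, \emph{The formal theory of Tannaka duality}, Ast\'erisque 357 (2013), arXiv:1112.5213.
\bibitem[Te]{Te} L.~Terenzi, \emph{On the functoriality of universal abelian factorizations}, arXiv:2401.13583.
\end{thebibliography}

\end{document}
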